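\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb}
\newcommand{\qed}{\hspace*{\fill}\mbox{$\rule{0.6em}{0.6em}$}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\par\medskip}

\begin{document}
\title{\Large Optimal Online Graph Sparsification via Vertex Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{online} sparsification algorithm reads the edges of a graph once. It must immediately discard each edge or append it, with a weight, to its output, and the output must preserve every cut up to a factor $1\pm\eps$. Goel, Kapralov and Khanna gave such an algorithm that outputs $O(n\log^3 n/\eps^2)$ edges using $O(\log^2 n)$ words per vertex and $O(\log\log n)$ amortized time per edge. Later algorithms reduced the size, and in one case the space, at a much higher cost in time.

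We improve all three parameters together. For simple unweighted graphs and every $\eps\ge 4/\sqrt n$, our algorithm outputs $O(n\log(\eps^2n)/\eps^2)$ edges and uses $O(1)$ words per vertex. Its total time is $O(m+n\log^3n/\eps^2)$, which is $O(1)$ per edge whenever $m$ exceeds the size bound of Goel, Kapralov and Khanna. We also prove that the size and the space are optimal up to constant factors.
\end{abstract}

\section{Introduction}

Bencz\'ur and Karger \cite{BK} proved that every undirected graph on $n$ vertices has a reweighted subgraph with $O(n\log n/\eps^2)$ edges in which all cuts keep their values up to a factor $1\pm\eps$. Such a subgraph is called an $\eps$-sparsifier. When a graph is too large to store, one would like to sparsify it in a single pass over its $m$ edges. Ahn and Guha \cite{AG} gave the first algorithm for this task, and Goel, Kapralov and Khanna \cite{GKK} gave a fast one. The main theorem of \cite{GKK} states that $O(\log\log n)$ amortized time per edge and $O(\log^2 n)$ words per vertex suffice to produce a sparsifier with $O(n\log^3n/\eps^2)$ edges.

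Both algorithms are online, in that the fate and the weight of an edge are fixed when it arrives. An online algorithm can be placed as a filter in front of any other computation, and its memory need not hold its output. It therefore has three separate costs: size, space and time.

\paragraph{Our results:}
We work in the setting of the main theorem of \cite{GKK}, a simple unweighted graph whose edges arrive in an arbitrary fixed order. For $4/\sqrt n\le\eps<1$ we give an online algorithm that, with high probability, maintains an $\eps$-sparsifier at all times and has the following costs (Theorem~\ref{thm:main}).
\begin{enumerate}
\item It outputs $O(n\log(\eps^2 n)/\eps^2)$ edges. For $\eps\le1/32$ no online algorithm can output asymptotically fewer, even with unlimited time and space (Theorem~\ref{thm:lbsize}).
\item It uses $O(n)$ words, independently of $\eps$. This much is needed even to get below $n^{2-\delta}$ edges with high probability (Theorem~\ref{thm:lbspace}).
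\item It takes $O(m+n\log^3n/\eps^2)$ time. This is $O(1)$ amortized time per edge when $m\ge n\log^3n/\eps^2$, the range in which the size bound of \cite{GKK} is nontrivial. For smaller $m$ we only obtain $O(\log n)$ amortized time per edge, after $O(n\log^2n)$ initialization.
\end{enumerate}
In particular, one pass gives the Bencz\'ur-Karger size in linear time, for which \cite{GKK} used two passes and assumed $m\ge n^{1+\delta}$.

Online sampling by connectivity loses two logarithmic factors. One comes from the $\log n$ scales of connectivity and is unavoidable. The other comes from a union bound over cuts, and we remove it. We run $O(\log n)$ vertex sampling experiments, stored jointly in $O(n)$ words, and call an edge \emph{safe} if they nearly always connect a random neighbor of one endpoint to a random neighbor of the other. In a simple graph almost all edges are safe. On the safe edges, every cut is described by a very short string together with a set of exceptional vertices. A union bound over the strings is cheap. We handle the exceptional vertices by controlling the sampled degrees directly and by a local counting argument.

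\paragraph{Related Work:}
The table compares online algorithms, with constant factors suppressed.
\begin{center}
\begin{tabular}{l|c|c|c}
 & edges & words & time\\ \hline
Ahn and Guha \cite{AG} & $n\log n\log\frac mn/\eps^2$ & $\tilde O(n/\eps^2)$ & polynomial\\
Goel et al.\ \cite{GKK} & $n\log^3n/\eps^2$ & $n\log^2n$ & $\log\log n$ per edge\\
Cohen et al.\ \cite{CMP} & $n\log n/\eps^2$ & $n^2$ & polynomial\\
Cohen-Addad et al.\ \cite{CWXZ} & $n\log^2n/\eps^2$ & $n\,\mathrm{poly}(\log\log n)$ & polynomial\\
Goranci et al.\ \cite{GKPZZ} & $\tilde O(n/\eps^2)$ & $\tilde O(n/\eps^2)$ & $\tilde O(m)$\\
This paper & $n\log(\eps^2n)/\eps^2$ & $n$ & $m+n\log^3n/\eps^2$
\end{tabular}
\end{center}
The algorithms of \cite{CMP,CWXZ,GKPZZ} allow weights and give spectral sparsifiers, and that of \cite{GKPZZ} tolerates an adaptive adversary. We claim none of these properties. Streaming algorithms that may revoke their decisions are given in \cite{KL,KPPS,CWXZ}; they store the sparsifier. Offline, $O(n/\eps^2)$ edges suffice \cite{BSS}, and Fung, Hariharan, Harvey and Panigrahi \cite{FHHP} reach $O(n\log n/\eps^2)$ edges in linear time for unweighted graphs.

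We use several known ideas. Estimating connectivity from the components of random samples is the approach of \cite{GKK}, and sampling by Nagamochi-Ibaraki indices is due to \cite{FHHP}. Kawarabayashi and Thorup \cite{KT} showed that simple graphs can be contracted substantially without destroying nontrivial minimum cuts. Our experiments resemble the randomized contractions of \cite{GNT,AEG}, and their analysis adapts the sampling lemma of \cite{KKT}. Raising the sampling rate as an error grows is the principle of the online BSS algorithm in \cite{CMP}. Treating degree and adjacency errors separately goes back to \cite{SpT}, and the union bound over connected sets to \cite{BL}.

\paragraph{Organization:}
Section~\ref{sec:prelim} fixes notation and reviews the tools we need. Section~\ref{sec:safe} develops the test for safe edges. Section~\ref{sec:onepass} uses it to obtain optimal size and space, and Section~\ref{sec:linear} reduces the running time. Section~\ref{sec:lb} contains the lower bounds. Two proofs are placed in the appendix.

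\section{Preliminaries}\label{sec:prelim}

The input $G(V,E)$ is simple and unweighted, $n$ is sufficiently large, and $\partial S$ denotes the set of edges with exactly one endpoint in $S\subseteq V$. An online algorithm knows $n$ and $\eps$ but not $m$, and cannot read its output. Words have $\Theta(\log n)$ bits, and drawing a uniform integer from a range of polynomial size takes constant time. For the upper bounds it suffices to achieve error $O(\eps)$ when $1/\eps$ is an integer, $1\le 1/\eps\le n$.

We write \emph{whp} for probability at least $1-n^{-c}$, where $c$ is any prescribed constant. We fix a power of two $R=\Theta(\log n)$ whose ratio to $\log n$ is large enough in terms of $c$, and put
\[ d_j=2^jR,\qquad K_j=2^{\lfloor j/40\rfloor}. \]
Only indices $j\geq 0$ with $d_j\le 2n$ occur. They satisfy
\begin{equation}\label{eq:slack}
j+1\le R,\qquad R^2d_j\le nK_j,\qquad RK_j^2\le n.
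\end{equation}

\subsection{Sampling and Concentration}

To \emph{sample $e$ with cap $w>0$} is to output it with weight $\hat w=\max\{1,\lfloor w\rfloor\}$ with probability $1/\hat w\le 2/w$. The cap may depend on earlier outcomes. Let $\xi_e$ be the output weight of $e$ (zero if it is discarded) minus one, and let $\xi(A)=\sum_{e\in A}\xi_e$. If the cap is at most $w$ then, given the past, $\E\xi_e=0$, $|\xi_e|\le w$ and $\E\xi_e^2\le w$. Hence
\begin{equation}\label{eq:mgf}
\E[e^{\lambda\xi_e/w}\mid\text{past}]\le e^{\psi(|\lambda|)/w},\qquad \psi(\lambda)=e^\lambda-1-\lambda .
\end{equation}
We have $\psi(\lambda)\le\lambda(e^\lambda-1)/2$ for $\lambda\ge0$, and $\psi(\lambda)\le\lambda^2$ for $0\le\lambda\le1$. Taking $\lambda=\pm\eps$ shows that a fixed set $A$ sampled with caps at most $w$ satisfies
\begin{equation}\label{eq:bern}
\prob\big[\,|\xi(A)|>\eps|A|+wh/\eps\,\big]\le 2e^{-h}.
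\end{equation}

We use three further standard facts. Let $Z$ be a sum of variables with values in $[0,1]$.
\begin{itemize}
\item (Chernoff) If $\mu$ is the sum of their conditional means given the past, then whp $Z\le2\mu+R$ and $\mu\le 2Z+2R$.
\item (Finner \cite{Fin}) If they are functions of independent variables, each of which affects at most $k$ of them, then $\E e^{Z/k}\le e^{(e-1)\E Z/k}$. Thus whp $Z\le 2\E Z+kR$.
\item (Harris, see \cite{AS}) Two decreasing events of independent bits are nonnegatively correlated.
\end{itemize}

\subsection{Nagamochi-Ibaraki Indices}

Let $F_1,F_2,\ldots$ be initially empty forests, and put each arriving edge $e$ into the first $F_i$ in which it closes no cycle \cite{NI}. We call $i$ the \emph{index} of $e$. The \emph{scale} $s(e)$ is the least $s\ge0$ with $i\le d_{s+1}$. At most $2nd_s$ edges have scale $s$.

\begin{lemma}\label{lm:index}
Indices can be computed online in $O(n)$ words and $O(\log n)$ amortized time per edge.
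\end{lemma}
\begin{proof}
The components of $F_{i+1}$ refine those of $F_i$. So two vertices are connected in $F_i$ exactly when a path of edges of index at least $i$ joins them. We store only a maximum spanning forest, with indices as weights, in a dynamic tree \cite{ST}. If the endpoints of a new edge lie in different trees, it gets index $1$ and is added. Otherwise its index is one more than the least weight on the tree path between them, and it replaces an edge of that weight on the path.
\end{proof}

The next lemma is a form of the sampling theorem of \cite{FHHP}.

\begin{lemma}\label{lm:forests}
Let $F^1,\ldots,F^r$ be nonempty edge-disjoint forests in $G$, each of which connects the endpoints of every edge of a set $A$. If $A$ is sampled with caps at most $2\eps^2r/R$, then whp all $S$ satisfy
$|\xi(A\cap\partial S)|\le\eps|A\cap\partial S|+2\eps\sum_i|F^i\cap\partial S|$.
\end{lemma}
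\begin{proof}
Choose $i$ minimizing $k=|F^i\cap\partial S|$. By parity along paths, $F^i\cap\partial S$ determines $A\cap\partial S$, which is empty if $k=0$. For $k\ge1$ there are at most $rn^k$ possibilities. Apply \eqref{eq:bern} to each with $h=Rk$.
\end{proof}

\section{Finding Safe Edges by Vertex Sampling}\label{sec:safe}

We first divide the edges at each vertex into windows, from which random neighbors will be drawn. We then describe the vertex sampling experiment, and finally the test.

\subsection{Windows and Ports}

Each vertex divides its edges, in order of arrival, into consecutive \emph{windows}. Every window has a \emph{level}, and the first has level $0$. In a window of level $j$, an edge of scale $s<j$ has \emph{penalty} $\lceil 2^{j-s}/(j-s)^2\rceil$, and other edges have penalty $0$. After an edge is added, the window is \emph{aborted} if its total penalty is at least $d_j$, and the next window has level $j-1$. Otherwise, if it has $d_j$ edges, it is \emph{completed}, and the next window has level $j+1$.

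A completed window $P$ is called a \emph{port}. We write $j(P)$ for its level and $d_P=d_{j(P)}$. An edge arriving at $v$ is \emph{served} by the last port completed at $v$ before its arrival. Every edge is served by two ports, one at each end, unless it is among the first $R$ edges of an endpoint. An edge $e$ with ports $P,Q$ has \emph{level} $l(e)=\min\{j(P),j(Q),s(e)\}$. All of this is determined by the stream.

\begin{lemma}\label{lm:windows}
There are at most $30n$ windows of level $j$, and $O(nd_l)$ edges of level $l$. A port $P$ of level $j$ serves at most $4d_P$ edges, and the sum of $2^{-s(e)}$ over them is $O((j+1)^3R)$.
\end{lemma}
\begin{proof}
Rounding up at most doubles a penalty, and each edge lies in two windows. So the total penalty at level $j$ is at most $\sum_{s<j}8nd_s2^{j-s}/(j-s)^2\le14nd_j$, and at most $14n$ windows of level $j$ are aborted. Between two completions at level $j$, a vertex aborts a window of level $j+1$. Hence at most $15n$ windows of level $j$ are completed, and at most $n$ are unfinished.

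The edges served by $P$ lie in windows of distinct levels $j+1,j,j-1,\ldots$, so there are at most $4d_j$ of them. Thus at most $120nd_l+2nd_l$ edges have level $l$. In a window of level $i$, the edges of scale at least $i$ contribute at most $d_i2^{-i}=R$ to the sum. Any other edge contributes at most $i^22^{-i}$ times its penalty. The total penalty before the last edge is less than $d_i$, so these edges contribute at most $i^2R+1$. Summing over $i\le j+1$ gives the claim.
\end{proof}

\subsection{Trials}

For each $j$ we define a bipartite graph $B_j$, whose vertices and edges we call \emph{nodes} and \emph{arcs}. The nodes on one side are the windows of level $j$. Those on the other side are \emph{segments}, and each vertex of $G$ always has one current segment of level $j$. When an edge $uv$ is added to a level-$j$ window $W$ of $u$, we create an arc from $W$ to the current level-$j$ segment of $v$. Then, with probability $K_j^2/d_j$, that segment ends and $v$ starts a new one. Since $G$ is simple, so is $B_j$. It has at most $30nd_j$ arcs and whp $O(nK_j^2)$ nodes. Each node has an \emph{owner}, the vertex of $G$ it belongs to.

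Given the segments, a \emph{trial} consists of the following independent choices.
\begin{itemize}
\item Each node of $B_j$ is a \emph{seed} with probability $q_j=K_j^4/d_j$ and, independently, a \emph{relay} with probability $\eta_j=K_j^8/d_j$. It is \emph{open} if it is either.
\item Each window of level $j$ gets a uniform \emph{start} in $\{1,\ldots,d_j\}$.
\item Each edge of level $l$ is \emph{marked} with probability $\pi_l=K_l^4/d_l^2$.
\end{itemize}
For a node $y$, let $b(y)$ be its first neighbor that is a seed, if any. The \emph{pointer arc} of a window is its first arc, at or after the start position, that leads to a relay. For a port $P$, let $p(P)$ be the owner of that relay, or the owner of $P$ if there is no pointer arc. The arc in position $t$ is the pointer arc with probability
\begin{equation}\label{eq:marg}
\frac1{d_j}\sum_{t'\le t}(1-\eta_j)^{t-t'}\eta_j\le\frac1{d_j}.
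\end{equation}

The trial defines a graph $T_l$ on $V$ for each $l$. It contains every edge of $G$ that gives rise to an arc between two open nodes of some $B_j$ with $j\ge l$. It also contains the pair $p(P)p(Q)$ for every marked edge of level $l$ with ports $P,Q$. An edge $e$ with ports $P,Q$ is \emph{good} in the trial if $p(P)$ and $p(Q)$ are connected in $T_{l(e)}$. Let $\gamma_e$ be the probability of this event, given the segments.

The graphs $T_l$ rarely cross a cut. For $S\subseteq V$ and a port $P$, let $\mu_P$ be the probability that $S$ separates $p(P)$ from the owner of $P$.

\begin{lemma}\label{lm:cross}
Let $\kappa=|\partial S|$. Then $\sum_Pd_P\mu_P\le2\kappa$, and the expected number of edges of $T_l$ crossing $S$ is at most $17\kappa\,2^{-1.6l}/R^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:marg}, $d_P\mu_P\le|P\cap\partial S|$, which gives the first claim. An edge gives rise to two arcs, and an arc of level $j\ge l$ has both ends open with probability at most $4\eta_j^2\le4\cdot2^{-1.6l}/R^2$. Marked edges contribute at most $\pi_l(\kappa+\sum_P4d_P\mu_P)\le9\kappa\pi_l$, and $\pi_l\le2^{-1.6l}/R^2$.
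\end{proof}

\subsection{The Test}

We run $R$ independent trials on the same segments, and use a subscript $i$ for trial $i$. Storing $R$ pointers for every port would take too much space. Instead, each segment of level $j$ is independently made an \emph{anchor} with probability $K_j/d_j$, once for all trials. An anchor $a$ stores $b_1(a),\ldots,b_R(a)$. A window $W$ stores its first anchor neighbor $a(W)$ and a \emph{mask} $M_W\subseteq\{1,\ldots,R\}$, initially empty, that lists trials in which the anchor can stand in for the pointer. A port is \emph{valid} if its mask has at least $0.98R$ elements.

For each trial we maintain the components of the subgraph of $B_j$ induced by the open nodes. For each $l$ and $i$ we also maintain a partition $D_{l,i}$ of the anchors of level at least $l$, initially into singletons.

\begin{description}
\item[Algorithm 1 (Safety Test)]
\item[Input:] The next edge $e$ of the stream.
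\item[1.] Compute $s(e)$. Unless $e$ is served by two valid ports $P,Q$, declare it unsafe and go to step 4.
\item[2.] Let $l=l(e)$ and $M=M_P\cap M_Q$. Declare $e$ \emph{safe} if $a(P)$ and $a(Q)$ share a class of $D_{l,i}$ for at least $0.95R$ indices $i\in M$, and unsafe otherwise.
\item[3.] For each $i\in M$ such that $e$ is marked in trial $i$, merge the classes of $a(P)$ and $a(Q)$ in $D_{l,i}$.
\item[4.] At each endpoint, add $e$ to the current window $W$, creating an arc $Wz$. Put $i$ into $M_W$ if this is the pointer arc of $W$ in trial $i$, both $a(W)$ and $b_i(a(W))$ are already defined, and $z$ lies in the open component of $b_i(a(W))$. Then update the open components, $a(W)$, the values stored at $z$, and the current window and segment.
\end{description}

\begin{lemma}\label{lm:sound}
Whp every safe edge has $\gamma_e\ge0.9$.
\end{lemma}
\begin{proof}
Consider trial $i$. If $i\in M_P$, an open path joins the end of the pointer arc to $b_i(a(P))$. So $p_i(P)$ is connected to the owner of $b_i(a(P))$ in $T_l$ for every $l\le j(P)$. By induction on the merges in step 3, if distinct anchors $a,a'$ share a class of $D_{l,i}$, then the owners of $b_i(a)$ and $b_i(a')$ are connected in $T_l$. A safe edge is therefore good in at least $0.95R$ trials. Given the segments, these are independent events of probability $\gamma_e$, and Hoeffding's inequality applies.
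\end{proof}

The next lemma says that the compression by anchors seldom fails. It is proved in Appendix~\ref{app:valid}.

\begin{lemma}\label{lm:valid}
Whp, for every $j$, only $O(n/K_j)$ ports of level $j$ are invalid.
\end{lemma}

\begin{lemma}\label{lm:unsafe}
Whp, for every $l$, only $O(nd_l/K_l)$ edges of level $l$ with two valid ports are unsafe.
\end{lemma}
\begin{proof}
By the Chernoff bound and \eqref{eq:slack}, level $j$ has $O(nK_j^3/d_j)$ anchors. So the partitions $D_{l,i}$ undergo $O(RnK_l^3/d_l)$ merges of distinct classes in total. For an edge as in the statement we have $|M|\ge0.96R$, so its two anchors lie in different classes for at least $0.01R$ indices $i\in M$. Each such index causes a merge with probability $\pi_l$, independently of the past. By the Chernoff bound the number of these edges is $O(nK_l^3/(d_l\pi_l))=O(nd_l/K_l)$.
\end{proof}

\begin{lemma}\label{lm:impl}
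Whp Algorithm 1 uses $O(n)$ words and $O(m\log n+n\log^2n)$ time.
\end{lemma}
\begin{proof}
We keep one union-find element for each pair of a node and a trial in which it is open. At level $j$ there are $O(R\cdot nK_j^2\cdot\eta_j+R)=O(nK_j^{10}2^{-j}+R)$ such pairs. An anchor of level $j$ takes $O(R(j+1))$ words, including its elements in the partitions $D_{l,i}$. This gives $O(n(j+1)K_j^32^{-j})$ words at level $j$. Both bounds sum to $O(n)$.

A vertex stores its current window and its last port, together with a list of those current segments that are anchors or open in some trial. Other segments need no record. Starts are generated on the fly: at position $t$, a trial that has not yet started does so with probability $1/(d_j-t+1)$. Apart from its union-find elements, a window thus needs $O(1)$ counters and references and three $R$-bit vectors (started, pointer seen, mask). This is $O(1)$ words.

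Classes carry explicit labels, and a merge relabels the smaller class, for $O(n\log n)$ time in total. Drawing the choices for the initial segments takes $O(n\log^2n)$ time, and setting up anchors takes $O(n)$. The remaining work is $O(R)$ per edge, using Lemma~\ref{lm:index}.
\end{proof}

\section{A One-pass Algorithm with Optimal Size and Space}\label{sec:onepass}

Unsafe edges are sampled according to their scale. Safe edges of level $l$ get a cap of at most
\[ w_l=\frac{\eps^2}{128}\min\left\{2^{3l/2},\ 2^l\sqrt{R(l+1)}\right\}. \]
This choice satisfies
\begin{equation}\label{eq:w}
w_l\le\eps^2d_l/128,\qquad (\eps d_l/w_l)^2\ln(1+w_l)\ge16R.
\end{equation}
The first inequality follows from $l+1\le R$. For the second, let $\bar w=2^l\sqrt{R(l+1)}/128\ge2^{l+1}$. The function $\ln(1+w)/w^2$ is decreasing, and $\ln(1+\eps^2\bar w)\ge\eps^2\ln(1+\bar w)$. So the left side is at least $(d_l/\bar w)^2\ln(1+\bar w)\ge128^2R\ln2$.

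These caps are too large to keep all degrees accurate, so each port monitors its own error. A port $P$ has a \emph{stage} $k_P$ and a counter $z_P$, both initially $0$. Let $\theta_P=\eps^2d_P16^{-k_P}/128$.

\begin{description}
\item[Algorithm 2 (An Online Sparsifier)]
\item[Input:] The next edge $e$ of the stream.
\item[1.] Run Algorithm 1 on $e$. If $e$ is unsafe, sample it with cap $\eps^22^{s(e)}$ and skip steps 2 and 3.
\item[2.] Let $P,Q$ be the ports serving $e$. Sample $e$ with cap $\min\{w_{l(e)},\theta_P,\theta_Q\}$.
\item[3.] Add $\xi_e$ to $z_P$. If now $|z_P|\ge\eps d_P2^{-k_P}$, reset $z_P$ to $0$ and increment $k_P$. Do the same for $Q$.
\end{description}

In stage $k$ the counter overshoots its threshold by at most $\theta_P\le\eps d_P2^{-k}$. Hence we always have
\begin{equation}\label{eq:deg}
|\xi(\text{safe edges served by }P)|\le4\eps d_P .
\end{equation}

The following lemma controls the error on all vertex sets at once. Its proof is in Appendix~\ref{app:local}. We write $A(v)$ for the edges of $A$ at $v$, and $A[W]$ for those inside $W$.

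\begin{lemma}\label{lm:local}
Let $A$ be the edge set of a fixed simple graph of maximum degree at most $d$, sampled with caps at most $w\le\eps^2d/128$.
\begin{enumerate}
\item[(a)] If $(\eps d/w)^2\ln(1+w)\ge16R$, then with probability at least $1-2|A|e^{-R}$ every vertex set $W$ has $|\xi(A[W])|\le\eps d|W|$.
\item[(b)] For $h>0$, with probability at least $1-4e^{-h}$, every vertex set $W$ has both $|\xi(A[W])|$ and $|\sum_{v\in W}\xi(A(v))|$ at most $\eps d|W|+\eps|A|+16wh/\eps$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lm:correct}
Whp the output of Algorithm 2 is an $O(\eps)$-sparsifier of $G$.
\end{lemma}
\begin{proof}
Algorithm 1 does not depend on the sampling outcomes. Fix all its random choices so that Lemma~\ref{lm:sound} holds. Unsafe edges of scale $0$ are all kept. To those of scale $s\ge1$ we apply Lemma~\ref{lm:forests} with the forests $F_i$, $d_{s-1}<i\le d_s$. These families are disjoint, so the unsafe edges contribute an error of at most $3\eps|\partial S|$ to each cut.

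Orient each safe edge arbitrarily, and write $e=(P,Q)$ for its ports. Consider a set $S$ with indicator vector $x$, and let $\kappa=|\partial S|$. Let $x_P$ be the value of $x$ at the owner of $P$, and let $f_P=\E[x_{p(P)}]$, the expectation being over a fresh trial. Then $|f_P-x_P|=\mu_P$. Call $P$ \emph{clean} if $\mu_P\le0.1$, and \emph{dirty} otherwise. By Lemma~\ref{lm:cross},
\begin{equation}\label{eq:dirty}
\sum_{P\text{ dirty}}d_P\le20\kappa .
\end{equation}

\emph{Step 1: a short description of the cut.} A \emph{batch} is a sequence of $R$ fresh trials. Given a batch, define for each safe edge $e=(P,Q)$
\[ \hat g_e=\frac1R\sum_{i:\ e\text{ good in trial }i}\big(x_{p_i(P)}-x_{p_i(Q)}\big). \]
The \emph{trace} of $S$ at level $l$ is the set of triples $(i,u,v)$ such that $uv$ is an edge of $T_l$ in trial $i$, $u\in S$ and $v\notin S$. Let $k_l$ be its size. By summing along paths of $T_l$, the batch and the trace determine $\hat g_e$ for all safe edges of level $l$.

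Since $\gamma_e\ge0.9$, the mean of $\hat g_e$ is within $0.1$ of $f_P-f_Q$. By Lemma~\ref{lm:cross} and $w_l\le\eps^22^{1.5l}$, the mean of $\sum_lw_lRk_l$ is $O(\eps^2\kappa)$. So by the inequalities of Hoeffding and Markov, with probability at least $1/2$ the batch satisfies
\begin{equation}\label{eq:batch}
|\hat g_e-(f_P-f_Q)|<0.15\ \text{ for all safe }e,\qquad \sum_lw_lRk_l=O(\eps^2\kappa).
\end{equation}
There are $2^n$ sets $S$. We can therefore fix $n+1$ batches, independently of the sampling, such that every $S$ satisfies \eqref{eq:batch} for one of them. Using that batch, let $g_e$ be $1$ if $\hat g_e\ge1/4$, $-1$ if $\hat g_e\le-1/4$, and $0$ otherwise. Let $A_l^\pm$ be the set of safe edges of level $l$ with $g_e=\pm1$.

\emph{Step 2: decomposing the cut.} Let $x'_P\in\{0,1\}$ be a nearest integer to $f_P$. The \emph{state} $\sigma_P$ is the symbol $*$ if $P$ is clean, and the pair $(x_P,x'_P)$ if it is dirty. Suppose that $Q$ is clean. By \eqref{eq:batch}:
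\begin{itemize}
\item if $g_e=1$, then $f_Q<0.9$, so $x_Q=0$;
\item if $g_e=-1$, then $f_Q>0.1$, so $x_Q=1$;
\item if $g_e=0$, then $|f_P-x_Q|<0.5$, so $x_Q=x'_P$.
\end{itemize}
Symmetric statements hold when $P$ is clean, and a clean port has $x'_P=x_P$. Hence the indicator of $e\in\partial S$ equals $\chi(g_e,\sigma_P,\sigma_Q)$ for a fixed function $\chi$ with values in $\{0,1\}$. Moreover $\chi(\pm1,*,*)=1$ and $\chi(0,\sigma,*)=\chi(0,*,\sigma)=\phi(\sigma)$, where $\phi(*)=0$ and $\phi(\sigma_P)=|x_P-x'_P|$. In particular an edge with $g_e\ne0$ is cut or has a dirty port, so by \eqref{eq:dirty}
\begin{equation}\label{eq:active}
\sum_l\big(|A_l^+|+|A_l^-|\big)\le81\kappa .
\end{equation}
Now write
\[ \chi(g,\sigma,\sigma')=\big[\phi(\sigma)+\phi(\sigma')\big]+\big[\chi(0,\sigma,\sigma')-\phi(\sigma)-\phi(\sigma')\big]+\big[\chi(g,\sigma,\sigma')-\chi(0,\sigma,\sigma')\big]. \]
The second bracket vanishes unless both states are dirty, so it is a linear combination of the products $\mathbf 1[\sigma=\alpha]\mathbf 1[\sigma'=\beta]$ over dirty states $\alpha,\beta$. The third vanishes for $g=0$. For each $g=\pm1$ it is a linear combination of these products, the functions $\mathbf 1[\sigma=\alpha]$ and $\mathbf 1[\sigma'=\beta]$, and the constant $1$. All these combinations have $O(1)$ terms with coefficients $O(1)$.

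\emph{Step 3: bounding the error.} Multiply by $\xi_e$ and sum over the safe edges. By \eqref{eq:deg} and \eqref{eq:dirty}, the first bracket contributes at most $80\eps\kappa$.

For each $l$, divide the safe level-$l$ edges leaving each port into \emph{pieces} of size $d_l$, the last possibly smaller. Do the same for the entering edges. The safe edges of level $l$ then form a simple bipartite graph $\Gamma_l$ on the pieces, of maximum degree at most $d_l$, which does not depend on $S$. A port $P$ serving $t$ such edges has at most $2+t/d_l$ pieces, and none if $l>j(P)$. If $Z_l$ is the set of pieces of dirty ports, it follows that $\sum_ld_l|Z_l|\le\sum_{P\text{ dirty}}8d_P\le160\kappa$.

By \eqref{eq:w}, Lemma~\ref{lm:local}(a) holds whp for every $\Gamma_l$. An empty trace gives $A_l^\pm=\emptyset$. For $k\ge1$ there are at most $(n+1)(Rn^2)^k$ choices of a batch and a level-$l$ trace of size $k$. So whp Lemma~\ref{lm:local}(b) and \eqref{eq:bern} hold, with $h=Rk$, for all the resulting sets $A_l^\pm\subseteq\Gamma_l$ simultaneously.

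At level $l$, each term of the second bracket sums to $\xi(\Gamma_l[W])$, where $W\subseteq Z_l$ consists of the leaving pieces in state $\alpha$ and the entering pieces in state $\beta$. Similarly each term of the third bracket sums to $\xi(A[W])$, $\sum_{v\in W}\xi(A(v))$ or $\xi(A)$, with $A=A_l^\pm$ and $W\subseteq Z_l$. The two brackets thus contribute
\[ O\Big(\sum_l\big(\eps d_l|Z_l|+\eps|A_l^+|+\eps|A_l^-|+w_lRk_l/\eps\big)\Big), \]
which is $O(\eps\kappa)$ by \eqref{eq:batch} and \eqref{eq:active}.
\end{proof}

To bound the size, we first show that step 3 seldom lowers the caps by much.

\begin{lemma}\label{lm:stages}
Fix a set of $N$ ports. Whp the sum of $1/\theta_P$, over these ports $P$ and the safe edges they serve, is $O((N+R^3)/\eps^2)$.
\end{lemma}
\begin{proof}
Fix a stage $k$, a set of $t$ ports, and a sign for each of them. Put $\lambda_P=8^{k+1}/(\eps d_P)$. In stage $k$ we have $\lambda_P\theta_P\le1/16$ and $\lambda_P^2\theta_P=4^k/(2d_P)$. For a safe edge $e$, let $\Lambda_e$ be the signed sum of $\lambda_P$ over those of its ports that are in the set and currently in stage $k$. By \eqref{eq:mgf}, $\E[e^{\Lambda_e\xi_e}\mid\text{past}]\le\exp(2\sum\lambda_P^2\theta_P)$, with the sum over the same ports. A port serves at most $4d_P$ edges, so $\E\exp(\sum_e\Lambda_e\xi_e)\le\exp(4^{k+1}t)$. If all $t$ ports finish stage $k$ with the chosen signs, then $\sum_e\Lambda_e\xi_e\ge2\cdot4^{k+1}t$. So they all finish stage $k$ with probability at most $(2e^{-4^{k+1}})^t$.

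By a union bound over sets of $t$ ports, whp at most $15Ne^{-4^{k+1}}+R$ ports finish stage $k$, and no port reaches a stage with $4^k\ge R$. A port contributes $O(16^k/\eps^2)$ during stage $k$. Summing over $k$ proves the lemma.
\end{proof}

\begin{lemma}\label{lm:size}
Whp Algorithm 2 outputs $O(nL/\eps^2)$ edges, where $L=\log(2+\eps^2n)$.
\end{lemma}
\begin{proof}
Call a level $l$ \emph{large} if $d_l>\eps^{-2}$. There are $O(L)$ large levels. At most $nR$ edges lack a port. They lie among the first $R$ edges of a vertex, and we count them as follows: if $\eps\ge n^{-1/4}$ then $R=O(L)$, and otherwise $R\le\eps^{-2}$. By Lemma~\ref{lm:windows}, $O(n/\eps^2)$ edges have a level that is not large. The remaining edges have large levels, and so do their ports. By the Chernoff bound it suffices to sum their output probabilities.

By Lemmas~\ref{lm:windows}, \ref{lm:valid} and \ref{lm:unsafe}, the unsafe ones contribute
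\[ O\Big(\frac n{\eps^2}\sum_{l\text{ large}}\frac{(l+1)^3R}{K_l}\Big). \]
A safe edge is output with probability at most $2/w_{l(e)}+2/\theta_P+2/\theta_Q$. The last two terms sum to $O(nL/\eps^2)$ by Lemma~\ref{lm:stages}. The first sums to
\[ O\Big(\sum_{l\text{ large}}\frac{nd_l}{w_l}\Big)=O\Big(\frac n{\eps^2}\sum_{l\text{ large}}\Big(R2^{-l/2}+\sqrt{R/(l+1)}\Big)\Big). \]
If $\eps\ge n^{-1/4}$, both sums over $l$ are $O(R)=O(L)$. Otherwise every large level has $2^l\ge n^{1/3}$, so every summand is $O(1)$ and both sums are again $O(L)$.
\end{proof}

On a prefix of the stream, the algorithm behaves as if the stream ended there. A union bound over the at most $n^2$ prefixes, together with Lemmas~\ref{lm:impl}, \ref{lm:correct} and \ref{lm:size}, gives the following.

\begin{theorem}\label{thm:slow}
Whp Algorithm 2 maintains an $O(\eps)$-sparsifier at all times, outputs $O(n\log(2+\eps^2n)/\eps^2)$ edges, and uses $O(n)$ words and $O(m\log n+n\log^2n)$ time.
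\end{theorem}

\section{A Linear-time Algorithm}\label{sec:linear}

We now put a constant-time filter in front of Algorithm 2, so that it sees only an $O(1/\log n)$ fraction of a long stream. Let $\Lambda=R^2/\eps^2$. The filter maintains the structure of Lemma~\ref{lm:index} for the edges of index at most $\Lambda$, and explicit labels for the components of $F_\Lambda$. It feeds two independent copies of Algorithm 2.

\begin{description}
\item[Algorithm 3 (A Linear-time Online Sparsifier)]
\item[Input:] The next edge $e$ of the stream.
\item[1.] If the endpoints of $e$ have different labels, insert $e$ into the index structure, merge their components if its index is $\Lambda$, and pass $e$ to the first copy.
\item[2.] Otherwise, with probability $1/R$, pass $e$ to the second copy and multiply its output weight by $R$.
\end{description}

\begin{theorem}\label{thm:main}
For every constant $c$ and every $4/\sqrt n\le\eps<1$ there is an online algorithm with the following guarantee. On any fixed stream of the edges of a simple unweighted graph, with probability at least $1-n^{-c}$, its output is at all times an $\eps$-sparsifier of the graph seen so far and has $O(n\log(\eps^2n)/\eps^2)$ edges. It uses $O(n)$ words and $O(m+n\log^3n/\eps^2)$ total time.
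\end{theorem}
\begin{proof}
The endpoints of an edge in step 2 are connected in each of $F_1,\ldots,F_\Lambda$, and the edge is sampled with cap $R=\eps^2\Lambda/R$. By Lemma~\ref{lm:forests}, whp the input of the first copy plus $R$ times the input of the second is a $3\eps$-sparsifier at all times. Both inputs are simple unweighted graphs that do not depend on the random choices of the copies. So Theorem~\ref{thm:slow} gives the size, the space and error $O(\eps)$, and we rescale $\eps$.

Comparing labels takes constant time, and all relabeling takes $O(n\log n)$. Step 1 is executed at most $n\Lambda$ times, and whp the second copy receives at most $2m/R+R$ edges. The total time is $O(m+(n\Lambda+m/R)\log n+n\log^2n)$, as claimed.
\end{proof}

\begin{remark}
Lemmas~\ref{lm:index} and \ref{lm:forests} do not need $G$ to be simple. For a multigraph with polynomially many edges, declaring every edge unsafe gives $O(n\log^2n/\eps^2)$ edges with the same space and time. We do not know whether the optimal size can be reached with these resources for multigraphs, or for spectral sparsifiers. We also do not know whether the additive term in the running time can be removed.
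\end{remark}

\section{Lower Bounds}\label{sec:lb}

The first bound forces the algorithm to pay $\Omega(n/\eps^2)$ at every scale. A similar doubling argument is used for matrices in \cite{CMP}.

\begin{theorem}\label{thm:lbsize}
Let $4/\sqrt n\le\eps\le1/32$. Suppose that on every stream of a simple graph an online algorithm outputs, with probability at least $0.9$, an $\eps$-sparsifier with at most $s$ edges. Then $s=\Omega(n\log(\eps^2n)/\eps^2)$.
\end{theorem}
\begin{proof}
Use $n'>n/2$ vertices, with $n'$ a power of two. For $k=1,2,4,\ldots,n'/2$, phase $k$ inserts a complete bipartite graph between the two halves of each dyadic block of size $2k$. After this phase the blocks are cliques.

Fix a phase with $k\ge\eps^{-2}$. With probability at least $0.7$, the output is a sparsifier both before and after this phase, and its final size is at most $s$. Assume this, and fix a block. Let $M$ be the $k\times k$ matrix of the weights output in this phase, with $1$ subtracted from each entry. Subsets of the block have cut value at most $k^2$ at both times, so this phase contributes an error of at most $2\eps k^2$ to each. Comparing the cuts given by sign vectors $(x,y)$ and $(x,-y)$ shows that $|x^\top My|\le4\eps k^2$.

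Taking $y=\mathbf 1$ gives $\sum_u|\sum_vM_{uv}|\le4\eps k^2$. Taking $y$ at random and using Khintchine's inequality $\E|\langle M_u,y\rangle|\ge\|M_u\|_2/\sqrt3$ gives $\sum_u\|M_u\|_2\le7\eps k^2$. So at least half of the rows have $|\sum_vM_{uv}|\le16\eps k$ and $\|M_u\|_2\le28\eps k$. In such a row the output weights have sum at least $k/2$ and Euclidean norm at most $28\eps k+\sqrt k\le29\eps k$. By Cauchy-Schwarz, $\Omega(\eps^{-2})$ of them are nonzero.

The phase therefore outputs $\Omega(n/\eps^2)$ edges. There are $\Omega(\log(\eps^2n))$ such phases. Summing expectations over them, on the event that the final size is at most $s$, proves the bound.
\end{proof}

\begin{theorem}\label{thm:lbspace}
Fix $0<\delta<1$ and let $\eps<1$. Suppose that on every stream of a simple graph an online algorithm outputs, with probability at least $1-1/n$, an $\eps$-sparsifier with at most $n^{2-\delta}$ edges. Then it uses $\Omega(n\log n)$ bits of memory.
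\end{theorem}
\begin{proof}
Let the algorithm have $b$ bits of memory, and give it the current time and a random string for free. Let $k=2\lceil8n^{1-\delta}\rceil$, and use $n'\ge n/2$ vertices, with $k$ dividing $n'$. Partition them uniformly at random into blocks of size $k$. Stream the $m\ge3n^{2-\delta}$ pairs inside blocks in random order. Let $D_t$ be the set of pairs that would be discarded if they arrived right after time $t$. Given $t$ and the random string, $D_t$ takes at most $2^b$ values.

A pair joining two blocks would be a bridge, so it lies in $D_t$ with probability at most $1/n$. Hence the expected density of $D_t$ among all pairs is at most $2k/n'$. On the other hand, at least $0.6m$ edges are discarded in expectation. So for some $t\le0.9m$ the next edge lies in $D_t$ with probability at least $1/2$. This edge is uniform among the unseen pairs inside blocks. Therefore $D_t$ contains, in expectation, at least a $1/20$ fraction of all pairs inside blocks.

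Choose a uniform perfect matching in each block. The union is a uniform perfect matching on $n'$ vertices, independent of the random string. With probability at least $1/80$, the set $D_t$ has density at most $\rho=160k/n'$ and contains $r=\lceil n'/80\rceil$ edges of the matching. A fixed set $D$ of density at most $\rho$ contains $r$ edges of the matching with probability at most $\binom{|D|}r(2/n')^r\le(80e\rho)^r$. Thus $2^b(80e\rho)^r\ge1/80$. Since $\rho=O(n^{-\delta})$, we get $b=\Omega(n\log n)$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lm:valid}}\label{app:valid}

Fix $j$ and omit it from the notation. Call an arc \emph{late} if its segment already has at least $d$ arcs when it arrives. This requires $d$ particular coins to fail to end the segment. So an arc is late with probability at most $e^{-K^2}\le K^{-2}$, and each coin affects at most $d$ arcs. By Finner's inequality and \eqref{eq:slack}, whp $O(nd/K^2)$ arcs are late. Also, whp there are $N=O(nK^2)$ nodes, and every segment has at most $Rd/K^2$ arcs. Fix segments with these three properties.

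In a trial, an arc $e=yz$ is \emph{eligible} if it is not late and both $b(y)$ and $b(z)$ are defined before it arrives. It is \emph{settled} if, in addition, $b(y)$ and $b(z)$ are joined by a path of open nodes and earlier arcs. Let $u_e$ be the probability that $e$ is not settled.

\begin{lemma}\label{lm:settled}
$\sum_eu_e=O(nd/K^2)$.
\end{lemma}
\begin{proof}
The neighbors of a node are distinct. So the expected number of its arcs up to and including the first one leading to a seed is at most $1/q$. The expected number of ineligible arcs is thus $N/q+O(nd/K^2)=O(nd/K^2)$.

Now fix the seeds, which fixes the eligible arcs. Each node has at most $d$ of them. Give each an auxiliary coin that shows heads with probability $\beta=1/(4\eta d)$. An eligible arc $yz$ is \emph{chosen} if its coin shows heads and both its ends are relays. In that case we say that it \emph{links} the seeds $b(y)$ and $b(z)$, which it joins by an open path. For an eligible arc $e=yz$, define two events.
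\begin{itemize}
\item $U_e$: the seeds $b(y),b(z)$ are not connected by the links of earlier chosen arcs that share no end with $e$.
\item $J_e$: no other eligible arc at $y$ or $z$ shows heads and has a relay as its far end.
\end{itemize}
If $e$ is unsettled then $U_e$ holds. Also $\prob[J_e]\ge1-2d\beta\eta=1/2$. Both events are decreasing in the coins and the relay bits. Since $B_j$ is simple, both are independent of the event that $e$ is chosen. By Harris's inequality,
\[ \prob[e\text{ chosen},\,U_e,\,J_e]\ge\tfrac12\beta\eta^2\,\prob[U_e]. \]
When all three events hold, no other chosen arc shares an end with $e$, so the link of $e$ joins two different components of the earlier links. The number of such arcs is at most the number of seeds. Averaging over the seeds, the expected number of unsettled eligible arcs is at most $2qN/(\beta\eta^2)=8dqN/\eta=O(nd/K^2)$.
\end{proof}

For a port $P$, let $e_P$ be its first arc leading to an anchor, and let $t_P$ be the position of that arc. Put $Y_P=\min\{1,\,t_P/d+u_{e_P}\}$, or $Y_P=1$ if there is no such arc. Over the choice of anchors,
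\[ \E Y_P\le\frac1K+\frac Kd\sum_{e\in P}u_e . \]
Each anchor decision affects at most $Rd/K^2$ ports. By Lemma~\ref{lm:settled}, Finner's inequality and \eqref{eq:slack}, whp $\sum_PY_P=O(n/K)$. Fix such anchors. The trials remain independent.

Let $\ell=K/\eta=d/K^7$. We claim that trial $i$ enters $M_P$ if the following hold.
\begin{enumerate}
\item The arc $e_P$ exists, precedes the start of $P$, and is settled.
\item The pointer arc $Pz$ exists and is among the $\ell$ positions beginning at the start.
\item The pointer arc is settled.
\end{enumerate}
Indeed, condition 1 connects $b(a(P))$ to $b(P)$, and condition 3 connects $b(P)$ to $b(z)$. The relay $z$ is adjacent to $b(z)$. All these connections use open nodes and arcs that precede the pointer arc.

Condition 1 fails with probability at most $Y_P$. Condition 2 fails with probability at most $\ell/d+e^{-K}\le2/K$. If condition 2 holds and condition 3 fails, then some arc $e\in P$ is among those $\ell$ positions, leads to a relay, and is unsettled. The start is independent of the other choices, and for fixed seeds being unsettled is a decreasing event. So by Harris's inequality this has probability at most $\sum_{e\in P}(\ell/d)\eta u_e=(K/d)\sum_{e\in P}u_e$.

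Summing over ports, the expected number of masks that a trial fails to enter is at most some $\nu=O(n/K)$. Call a trial \emph{poor} if it fails to enter more than $200\nu$ masks. This has probability at most $1/200$, so whp at most $0.01R$ trials are poor. The mask of an invalid port misses more than $0.02R$ trials, and hence more than $0.01R$ trials that are not poor. The number of invalid ports is therefore at most $200\nu R/(0.01R)=O(n/K)$. \qed

\section{Proof of Lemma \ref{lm:local}}\label{app:local}

We bound positive deviations; negative ones are treated identically. The proof combines a tail bound for one vertex set with a weighted count of vertex sets. For $0<a\le1$ let
\[ I(a)=\frac{\eps d}{16w}\ln(1+\eps/a). \]
By concavity $I(a)\ge8\ln(1+1/a)$, and so $e^{-I(a)}\le a/128$.

\begin{lemma}\label{lm:tail}
Let $W$ be a vertex set. For $v\in W$, let $A_v\subseteq A(v)$ be nonempty and put $a_v=|A_v|/d$. For $t\ge0$, the probability that $\xi(A_v)\ge\eps d$ for all $v\in W$ and $\sum_v\xi(A_v)\ge t$ is at most $e^{-\eps t/(16w)}\prod_ve^{-2I(a_v)}$.
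\end{lemma}
\begin{proof}
Let $\lambda_v=\frac12\ln(1+\eps/a_v)\ge\eps/4$. Each edge lies in at most two of the sets $A_v$, and $\psi(\lambda+\lambda')\le(\psi(2\lambda)+\psi(2\lambda'))/2$ by convexity. By \eqref{eq:mgf},
\[ \E\exp\Big(\frac1w\sum_v\lambda_v\xi(A_v)\Big)\le\exp\Big(\sum_v\frac{a_vd}{2w}\psi(2\lambda_v)\Big)\le\exp\Big(\frac{\eps d}{2w}\sum_v\lambda_v\Big). \]
On the stated event, $\sum_v\lambda_v\xi(A_v)\ge\frac34\eps d\sum_v\lambda_v+\eps t/16$. Markov's inequality finishes the proof.
\end{proof}

The count compares the product of the degrees with the number of spanning trees, as in Alon \cite{Alon} and Kostochka \cite{Kos}. Let $\deg_W(v)$ be the degree of $v$ in $A[W]$.

\begin{lemma}\label{lm:count}
The sum of $\prod_{v\in W}\frac{\deg_W(v)}{128d}$ over all connected sets $W$ with $|W|\ge2$ is at most $|A|/d$.
\end{lemma}
\begin{proof}
Let $|W|=k$. Since the graph is simple, $\prod_v\deg_W(v)$ counts the maps $g:W\to W$ that send every vertex to a neighbor. Each component of such a map has one cycle, on which we choose a root. The edges $vg(v)$, for $v$ not a root, form a forest. Each of its trees contains exactly one root and exactly one image of a root. Extend this forest to a spanning tree of $A[W]$. We can recover $(W,g)$ from that tree, the set of added edges, the set of roots and the set of their images. So each tree accounts for at most $8^k$ pairs $(W,g)$.

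There are at most $4^k$ rooted plane trees on $k$ vertices, and each embeds in $A$ in at most $2|A|d^{k-2}$ ways. Sets of size $k$ therefore contribute at most $2|A|d^{-2}4^{-k}$. Sum over $k\ge2$.
\end{proof}

For part (a), suppose that some set has $\xi(A[W])>\eps d|W|$, and take an inclusion-minimal one. It is connected, and the sets $A_v=A(v)\cap A[W]$ satisfy $\xi(A_v)>\eps d$ for all $v\in W$. Let $k=|W|$. By simplicity $|A_v|\le k$, so $k\ge\eps d/w$ and $a_v\le k/d$. The function $k\ln(1+\eps d/k)$ is increasing in $k$, and hence
\[ \sum_{v\in W}I(a_v)\ge\frac{\eps d}{16w}\,k\ln(1+\eps d/k)\ge\frac1{16}\Big(\frac{\eps d}w\Big)^2\ln(1+w)\ge R. \]
By Lemma~\ref{lm:tail} with $t=0$, a given $W$ is such a minimal set with probability at most $e^{-R}\prod_v(a_v/128)$. By Lemma~\ref{lm:count} these probabilities sum to at most $|A|e^{-R}$.

For part (b), let $t=\eps|A|+16wh/\eps$, so that $\eps t/(16w)\ge|A|/d+h$. A minimal set with $\xi(A[W])>\eps d|W|+t$ satisfies the event of Lemma~\ref{lm:tail} with $A_v=A(v)\cap A[W]$, and it has no isolated vertices. The product $\prod_v(a_v/128)$ factors over the components of $W$. By Lemma~\ref{lm:count}, its sum over all sets without isolated vertices is at most $e^{|A|/d}$.

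Likewise, a minimal set with $\sum_{v\in W}\xi(A(v))>\eps d|W|+t$ satisfies the event of Lemma~\ref{lm:tail} with $A_v=A(v)$. Here the products sum to at most $\prod_v(1+a_v/128)\le e^{|A|/d}$. In both cases the failure probability is at most $e^{|A|/d-\eps t/(16w)}\le e^{-h}$. Adding the two cases and the two signs gives $4e^{-h}$. \qed

\end{document}
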